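\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\MIT}{\textsc{Multicut In Trees}}
\newcommand{\WMIT}{\textsc{Weighted Multicut In Trees}}
\newcommand{\VC}{\textsc{Vertex Cover}}
\newcommand{\collapse}{\ensuremath{\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\title{A near-linear kernel for Multicut In Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \MIT, one asks whether $k$ edges suffice to cut a prescribed family of paths, called requests, in a tree. Bousquet, Daligault, Thomass\'e and Yeo gave a kernel with $O(k^6)$ nodes, and Chen, Fan, Kanj, Liu and Zhang lowered this bound to $O(k^3)$.

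We give a kernel with $O(k\log^2k)$ nodes. We also give a kernel which leaves the parameter unchanged and has $O(k^2\log k)$ nodes and requests in total. Unless \collapse, the exponent $1$ for the number of nodes and the exponent $2$ for the total size are optimal. Under the same assumption, we show that the weighted problem, parameterized by the number of cut edges, has no polynomial kernel.
\end{abstract}

\section{Introduction}

Kernelization measures how far an instance of a hard problem can be shrunk before one has to start solving it. A \emph{kernelization algorithm} maps an instance $(I,k)$ of a parameterized problem, in polynomial time, to an equivalent instance $(I',k')$, the \emph{kernel}, such that $|I'|$ and $k'$ are bounded by a function of $k$. See \cite{book} for background. Some authors, including those of \cite{BDTY}, also require $k'\le k$. We call such kernels \emph{strict}.

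Once a problem is known to have a polynomial kernel, the next question is the degree of the polynomial. The answer is known for \VC. This problem has a kernel with $O(k)$ vertices and $O(k^2)$ edges, and Dell and van Melkebeek \cite{DvM} proved that neither exponent can be lowered unless \collapse. We show that the same two exponents are the right ones for a well-studied generalization of \VC.

Let $T$ be a tree. A \emph{request} is a pair $xy$ of distinct nodes, which we do not distinguish from the path $[x,y]$ joining them. A set of edges \emph{cuts} a path if it contains one of its edges. It is a \emph{multicut} of a set $P$ of requests if it cuts every member of $P$.

\begin{problem}
\MIT:

\textbf{Input}: A tree $T$, a set $P$ of requests, and an integer $k$.

\textbf{Question}: Does $P$ have a multicut with at most $k$ edges?
\end{problem}

When $T$ is a star and the requests join leaves, this is exactly \VC. Garg, Vazirani and Yannakakis \cite{GVY} observed this, and gave a polynomial time algorithm which finds, in any tree, a multicut at most twice as large as the minimum. Guo and Niedermeier \cite{GN} proved that the problem is fixed-parameter tractable and found an exponential kernel. The first polynomial kernel, with $O(k^6)$ nodes, is due to Bousquet, Daligault, Thomass\'e and Yeo \cite{BDTY}. Chen, Fan, Kanj, Liu and Zhang \cite{Chen} used the connection with \VC{} to reach $O(k^3)$, which to our knowledge is the best previous bound. It was also asked in \cite{BDTY} whether the weighted problem has a polynomial kernel. Galby, Marx, Schepper, Sharma and Tale \cite{Galby} showed that the weighted problem is fixed-parameter tractable in the number of cut edges.

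We prove the following. Both kernels are deterministic.
\begin{itemize}
\item \MIT{} has a kernel with $O(k\log^2k)$ nodes and $O(k^2\log^2k)$ requests (Theorem~\ref{main}). This kernel is a star, and its parameter is $O(k\log^2k)$.
\item It has a strict kernel with $O(k^2\log k)$ nodes and requests in total (Theorem~\ref{strict}).
\item The weighted problem, parameterized by the number of cut edges, has no polynomial kernel unless \collapse{} (Theorem~\ref{weighted}).
\end{itemize}
By \cite{DvM}, the number of nodes in the first kernel and the total size of the second have optimal exponents. We do not know whether the logarithmic factors can be removed.

Section~\ref{few} treats trees with few leaves. In Section~\ref{general} we reduce any instance to one with $O(k\log k)$ leaves, which gives the first kernel. The strict kernel is in Section~\ref{keep}, and the lower bounds are in Section~\ref{lower}.

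\section{A kernel for trees with few leaves}\label{few}

We start with definitions used throughout the paper. We assume that $P\ne\emptyset$ and $k\ge2$, since the other instances can be solved in polynomial time. When edges of $T$ are \emph{contracted}, each request is replaced by its image. The multicuts of the new instance are the old multicuts which avoid the contracted edges. A reduction rule is \emph{safe} if it preserves the minimum size of a multicut. In particular, it is safe to contract a set of edges which is avoided by some minimum multicut.

For two nodes $u,v$, let $\nu(u,v)$ be the maximum number of pairwise edge-disjoint requests contained in $[u,v]$. The greedy algorithm for intervals computes it in polynomial time.

\begin{obs}\label{additive}
If $c\in[u,v]$, then $\nu(u,c)+\nu(c,v)\le\nu(u,v)\le\nu(u,c)+\nu(c,v)+1$.
\end{obs}
\begin{proof}
For the first inequality, take the union of two optimal families. For the second, note that among edge-disjoint subpaths of $[u,v]$, at most one has $c$ in its interior.
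\end{proof}

Fix a set $\Sigma$ of \emph{key nodes} which contains all the nodes of degree different from two, and let $\sigma=|\Sigma|$. A \emph{link} is a path between two distinct key nodes with no key node in its interior. The links are the edges of a tree $T_\Sigma$ on $\Sigma$. For a link $\beta=[s,t]$, we write $\nu(\beta)=\nu(s,t)$.

A \emph{budget} $b$ assigns a nonnegative integer to each link, and its \emph{cost} is the sum of these integers. For key nodes $s,t$, let $b(s,t)$ be the sum of $b$ over the links of $[s,t]$. The budget is \emph{feasible} if
\[
b(s,t)\ge\nu(s,t)\qquad\text{for all key nodes }s,t.
\]

Root $T$ at a key node $r$, and write $u\preceq v$ if $v\in[u,r]$. The \emph{jumps} of a key node $s$ are $s$ itself and the nodes $v\succ s$ such that $\nu(s,v)>\nu(s,v')$, where $v'$ is the child of $v$ on $[s,v]$. A \emph{jump} is a jump of some key node.

Fixing the number of solution elements on each long path of degree two nodes is also the starting point of Jansen's algorithm for hitting paths in graphs of small cyclomatic number \cite{Jansen}, where their positions are then found by a many-valued 2-SAT formula. In a tree, the positions can be eliminated altogether.

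\begin{lemma}\label{budget}
The minimum size of a multicut equals the minimum cost of a feasible budget. Moreover, there is a minimum multicut in which the upper end of every edge is a jump.
\end{lemma}
\begin{proof}
If $S$ is a multicut, counting the edges of $S$ on each link gives a feasible budget of cost $|S|$. Conversely, let $b$ be a feasible budget. For every node $v$, set
\[
D(v)=\min\{\,b(s,r)-\nu(s,v)\ :\ s\in\Sigma,\ s\preceq v\,\}.
\]
This integer does not increase when $v$ moves toward the root. If $v$ is a key node, feasibility gives $D(v)=b(v,r)$. Let $S$ be the set of edges whose two ends have different values of $D$. Going up a link $\beta$, the function $D$ drops by exactly $b(\beta)$. Hence $|S|$ is at most the cost of $b$.

Suppose that $S$ does not cut a request $yy'$, and let $v$ be the lowest common ancestor of $y$ and $y'$. Then $D(y)=D(v)=D(y')$. Let $s$ and $s'$ attain the minimum in $D(y)$ and $D(y')$ respectively. If $v$ is an end of the request, say $v=y'$, then $\nu(s,v)\ge\nu(s,y)+1$. This gives $D(v)<D(y)$, a contradiction. Otherwise $v$ has at least two children, so it is a key node. Thus $b(s,v)=b(s,r)-D(y)=\nu(s,y)$, and similarly $b(s',v)=\nu(s',y')$. The path $[s,s']$ is the concatenation of $[s,y]$, the request and $[y',s']$. Therefore
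\[
\nu(s,s')\ge\nu(s,y)+1+\nu(s',y')=b(s,s')+1,
\]
which contradicts feasibility. So $S$ is a multicut.

Finally, let $v'v\in S$, where $v$ is the parent of $v'$. If $v$ is a key node, it is a jump. Otherwise $v'$ is its only child, so a key node $s$ attaining $D(v)$ satisfies $s\preceq v'$. Then $b(s,r)-\nu(s,v)=D(v)<D(v')\le b(s,r)-\nu(s,v')$, and $v$ is a jump of $s$.
\end{proof}

\begin{theorem}\label{leaves}
An instance whose tree has $\ell$ leaves can be transformed in polynomial time into an equivalent instance on a star, with $O(\ell\log\ell)$ nodes, $O(\ell^2)$ requests, and parameter $O(\ell\log\ell)$.
\end{theorem}

We prove this in three claims, by expressing feasibility with a Boolean formula on few variables. Sheng and Xiao \cite{SX} also pass through such a formula, which they obtain by hashing, in their kernels for \textsc{$d$-Hitting Set}. Take for $\Sigma$ the set of nodes of degree different from two, so that $\sigma\le2\ell$.

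\begin{claim}\label{three}
A feasible budget $b$ of minimum cost satisfies $\nu(\beta)\le b(\beta)\le\nu(\beta)+2$ for every link $\beta$.
\end{claim}
\begin{proof}
The lower bound is part of feasibility. If the upper bound fails for $\beta=[u,v]$, lower $b(\beta)$ to $\nu(\beta)+2$. Let $s,t$ be key nodes such that $[s,t]$ visits $u$ and then $v$. We still have $b(s,t)\ge\nu(s,u)+\nu(u,v)+2+\nu(v,t)\ge\nu(s,t)$, by two applications of Observation~\ref{additive}. So the new budget is feasible and cheaper, a contradiction.
\end{proof}

We use a centroid decomposition of $T_\Sigma$. Choose a node whose removal leaves components of at most half the size, remove it, and recurse on each component. Let $W_c$ be the subtree of $T_\Sigma$ in which the key node $c$ was chosen. Then $\sum_c|W_c|\le\sigma(1+\log_2\sigma)$. The \emph{center} of two distinct key nodes $s,t$ is the first node $c$ to be chosen on $[s,t]$. Note that $s,t\in W_c$.

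Given a budget $b$ and a node $s\in W_c$, define the \emph{slack} $g_c(s)=b(s,c)-\nu(s,c)$. To avoid storing large numbers, we use a truncated slack $f_c$. Let $f_c(c)=0$. For $s\in W_c\setminus\{c\}$, let $s^*$ be the key node following $s$ on $[s,c]$, and set
\begin{equation}\label{rec}
f_c(s)=\min\{\,2,\ f_c(s^*)+b(s,s^*)-\nu(s,c)+\nu(s^*,c)\,\}.
\end{equation}

\begin{claim}\label{local}
A budget $b$ is feasible if and only if both of the following hold:
\begin{itemize}
\item[(i)] $f_c(s)\ge0$ for all $c\in\Sigma$ and $s\in W_c$;
\item[(ii)] whenever $s,t$ have center $c$ and $\nu(s,t)>\nu(s,c)+\nu(c,t)$, we have $f_c(s)\ge1$ or $f_c(t)\ge1$.
\end{itemize}
\end{claim}
\begin{proof}
The second term in \eqref{rec} equals $f_c(s^*)+g_c(s)-g_c(s^*)$. By induction, $f_c(s)$ is the minimum of $g_c(s)$ and of the numbers $2+g_c(s)-g_c(u)$, where $u$ ranges over the key nodes of $[s,c]$. In particular $f_c\le g_c$. If $s,t$ have center $c$, then
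\begin{equation}\label{split}
b(s,t)=\nu(s,c)+\nu(c,t)+g_c(s)+g_c(t).
\end{equation}
Hence (i) and (ii) imply feasibility, by Observation~\ref{additive}.

Conversely, let $b$ be feasible. For every key node $u$ on $[s,c]$,
\[
g_c(s)-g_c(u)=b(s,u)+\nu(u,c)-\nu(s,c)\ge\nu(s,u)+\nu(u,c)-\nu(s,c)\ge-1.
\]
It follows that $f_c(s)\ge\min\{g_c(s),1\}$. Since $g_c\ge0$, this gives (i). Together with \eqref{split}, it also gives (ii).
\end{proof}

\begin{claim}\label{formula}
One can construct in polynomial time a CNF formula which is satisfiable if and only if there is a multicut of size at most $k$. It has $O(\sigma\log\sigma)$ variables, and consists of $O(\sigma\log\sigma)$ clauses of length three and at most $\sigma^2$ clauses of length two.
\end{claim}
\begin{proof}
We have an unknown $x_\beta=b(\beta)-\nu(\beta)$ for each link $\beta$, and an unknown $f_c(s)$ for each $c\in\Sigma$ and $s\in W_c$. Each unknown ranges over $\{0,1,2\}$ and is represented by two Boolean variables, meaning ``at least $1$'' and ``at least $2$''. We require that the second implies the first, and that $f_c(c)=0$.

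With $\beta=[s,s^*]$, Equation~\eqref{rec} reads $f_c(s)=\min\{2,f_c(s^*)+x_\beta-\eta\}$, where $\eta=\nu(s,c)-\nu(s^*,c)-\nu(\beta)$ is a known constant. This is a relation on six Boolean variables, so it can be imposed with a bounded number of auxiliary variables and clauses of length three (literals may be repeated). Condition (i) is then enforced by the range of the unknowns. Condition (ii) takes at most one clause of length two for each pair of key nodes, on two distinct variables.

It remains to impose $\sum_\beta x_\beta\le k-\sum_\beta\nu(\beta)$. The left side is less than $2\sigma$, so a binary counter with $O(\sigma\log\sigma)$ gates checks this inequality. Each gate takes one variable and a bounded number of clauses of length three. The formula is correct by Lemma~\ref{budget} and Claims~\ref{three} and~\ref{local}.
\end{proof}

Let this formula have $N$ variables and $M$ clauses of length three. We turn it into a graph by the classical reduction to \VC{} \cite{GJ}, spending no vertex on the short clauses. Each variable gives two adjacent vertices, one for each of its literals. Each clause of length three gives a triangle, whose three vertices are joined respectively to its three literals. Each clause of length two gives an edge between its two literals.

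A vertex cover of size at most $N+2M$ contains exactly one literal of each variable and two vertices of each triangle, and its literals then satisfy all the clauses. Conversely, the true literals of a satisfying assignment extend to such a cover. We output the star with one leaf for each vertex of this graph and one request for each edge, with parameter $N+2M$. This proves Theorem~\ref{leaves}.\qed

\section{General Trees}\label{general}

Our aim is now to reduce the number of leaves. We run the $2$-approximation algorithm of \cite{GVY} and obtain a multicut $Z_0$. If $|Z_0|>2k$, we return a trivial negative instance. Otherwise, let $K$ be the smallest subtree of $T$ containing the edges of $Z_0$. Let $Z$ consist of $Z_0$ and of the edges of $K$ incident with a node of degree at least three in $K$. The tree $K$ has at most $|Z_0|+1$ leaves, so the degrees of these nodes add up to at most $3|Z_0|$. Thus $Z$ is a multicut and $|Z|\le8k$.

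\paragraph{The reduction rules.}
We apply two rules, once each and in this order. The second relies on a marking procedure described below.
\begin{itemize}
\item[(1)] Pendant Subtree: contract every edge which has no end in $K$.
\item[(2)] Unmarked Leaf: run the marking procedure, then contract the edge incident with each unmarked node outside $K$.
\end{itemize}

\begin{lemma}
Rule Pendant Subtree is safe.
\end{lemma}
\begin{proof}
Let $e$ be an edge of a component of $T-V(K)$, and let $e'$ be the edge joining this component to $K$. Every request contains an edge of $K$, so every request through $e$ contains $e'$. Hence $e$ can be replaced by $e'$ in any multicut.
\end{proof}

After Rule (1), each node $x$ outside $K$ is a leaf with a neighbor in $K$. We call $x$ a \emph{free leaf} and call this neighbor its \emph{anchor} $a(x)$. We denote the edge between them by $e(x)$, and say that a multicut \emph{cuts $x$} if it contains $e(x)$. For a node $y$ of $K$ we set $a(y)=y$. For a path $J$ of $K$, let $F(J)$ be the set of free leaves anchored on $J$.

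A \emph{piece} is a component of $T-Z$. A \emph{region} is a proper subtree of $T$ induced by a union of pieces. The \emph{boundary edges} of a region $A$ are the edges with exactly one end in $A$. They belong to $Z$, and their number is the \emph{degree} $d(A)$. The \emph{trunk} $\tr(A)$ is the smallest subtree of $A$ containing an end of each boundary edge. The \emph{weight} $w(A)$ is the sum of the degrees of the pieces in $A$. The degrees of all the pieces add up to $2|Z|\le16k$.

If a node has degree other than two in $K$, then all its edges in $K$ belong to $Z$. This gives the shape of the pieces.

\begin{obs}\label{shape}
The trunk of a piece $A$ is $A\cap K$, and the other nodes of $A$ are the free leaves anchored on it. Either the trunk is a single node, or $d(A)=2$ and the trunk is a path with one boundary edge at each end.
\end{obs}

A multicut is \emph{normal} if it has minimum size and, subject to this, has as many edges of $Z$ as possible.

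\begin{obs}\label{exchange}
Let $S$ be a normal multicut.
\begin{itemize}
\item[(a)] If $Y\subseteq S\setminus Z$ and $(S\setminus Y)\cup X$ is a multicut, then $|X|\ge|Y|$. The inequality is strict if $X$ contains an edge of $Z\setminus S$.
\item[(b)] Every piece $A$ contains at most $d(A)-1$ edges of $S$.
\end{itemize}
\end{obs}
\begin{proof}
Part (a) follows from the definition. For (b), let $Y$ be the set of edges of $S$ in $A$, and let $X$ be the set of boundary edges of $A$ not in $S$. Every request contains an edge of $Z$, so a request using an edge of $A$ also uses a boundary edge of $A$. Hence $(S\setminus Y)\cup X$ is a multicut. By (a), either $X=Y=\emptyset$ or $|Y|<|X|\le d(A)$.
\end{proof}

\paragraph{One round of marking.}
Let $C$ be a region, and let $J$ be a path of $K$ contained in $C$, possibly a single node. A \emph{candidate} is an ordered pair $(x,y)$ such that $x\in F(J)$, $y\in C$ and $xy$ is a request. Its \emph{gate} is the last edge of $Z$ on the path from $x$ to $y$, oriented toward $y$. The gate enters the piece which contains $y$.

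A \emph{round on $(C,J)$} handles the gates one after the other. For a gate $z$ entering a piece $A$, it scans the candidates $(x,y)$ with gate $z$, by nondecreasing distance from $z$ to $a(y)$. It \emph{selects} $(x,y)$ if, at that moment,
\begin{itemize}
\item $x$ is unmarked,
\item no candidate of the form $(x',y)$ with gate $z$ has been selected in this round, and
\item fewer than $d(A)$ candidates with gate $z$ have been selected in this round.
\end{itemize}
When $(x,y)$ is selected we mark $x$, and we also mark $y$ if it is a free leaf. Marks are never removed.

\begin{lemma}\label{marks}
A round on $(C,J)$ marks at most $4w(C)$ leaves.
\end{lemma}
\begin{proof}
If a piece $A$ is disjoint from $J$, all the paths from $F(J)$ to $A$ enter $A$ by the same edge. If $A$ meets $J$, a gate entering $A$ is an edge of $J$ with exactly one end in the subpath $A\cap J$. So at most two gates enter $A$, and each of them is responsible for at most $2d(A)$ marks.
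\end{proof}

The next lemma says that a round marks about half of the relevant leaves which were still unmarked. It is in the spirit of the $O(m\log m)$ bound of Asinowski, Keszegh and Miltzow \cite{AKM} on the number of houses used by the Pareto optimal allocations to $m$ people.

\begin{lemma}\label{halving}
Let $S$ be a normal multicut which does not cut $J$, and let $\Gamma$ be the component of $T-S$ containing $J$. Assume that $\Gamma$ contains at most $\delta$ boundary edges of $C$, where $\delta\ge1$. Let $u$ and $u'$ be the numbers of unmarked leaves of $F(J)$ cut by $S$, before and after a round on $(C,J)$. Then
\[
2u'\le u+\delta-1.
\]
\end{lemma}
\begin{proof}
Call a selected candidate $(x,y)$ \emph{live} if $y\in\Gamma$. In that case $[a(x),y]$ lies in $\Gamma$, so $S$ must cut $x$. The first entries of the selected candidates are distinct leaves which become marked during the round. Hence there are at most $u-u'$ live candidates.

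Call a gate entering a piece $A$ \emph{full} if $d(A)$ candidates with this gate were selected. Let $X$ consist of
\begin{itemize}
\item the boundary edges of $C$ which lie in $\Gamma$;
\item for each live candidate $(x,y)$, its gate if this gate is full, and otherwise the edge of $[x,y]$ incident with $y$.
\end{itemize}
Let $Y$ be the set of the $u'$ edges $e(x)\in S$ such that $x\in F(J)$ is unmarked after the round. We show that $(S\setminus Y)\cup X$ is a multicut.

Consider a request which is not cut by $S\setminus Y$. It has the form $xy$ with $e(x)\in Y$. Since $Y$ has no edge in $K$, the path $[a(x),a(y)]$ lies in $\Gamma$. If $y\notin C$, this path contains a boundary edge of $C$, which belongs to $X$. So assume that $y\in C$. Then $(x,y)$ is a candidate, say with gate $z$ entering the piece $A$. It was not selected although $x$ was unmarked, and there are two possible reasons.

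Assume first that a candidate $(x',y)$ with gate $z$ had been selected. If $y$ is a free leaf, then it is marked, so $e(y)\notin Y$ and therefore $e(y)\notin S$. Whether or not $y$ is a free leaf, we get $y\in\Gamma$, and $(x',y)$ is live. The edge which it contributes to $X$ lies on the part of $[x',y]$ that starts with $z$. This part is contained in $[x,y]$.

Assume now that $d(A)$ candidates with gate $z$ had been selected. Their second entries are distinct nodes of $A$. By Observation~\ref{shape} and the scanning order, the anchors of these nodes lie between $z$ and $a(y)$, hence in $\Gamma$. By Observation~\ref{exchange}(b), at most $d(A)-1$ of these nodes are free leaves cut by $S$. So one of these candidates is live. As $z$ is full, we have $z\in X$.

Thus $(S\setminus Y)\cup X$ is a multicut, and Observation~\ref{exchange}(a) applies. If $\Gamma$ contains a boundary edge of $C$, this edge is in $Z\setminus S$, so $u'+1\le|X|\le\delta+u-u'$. Otherwise $u'\le|X|\le u-u'$. Both cases give the inequality.
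\end{proof}

Under the same hypotheses, the number $u''$ of such leaves after two rounds on $(C,J)$ satisfies
\begin{equation}\label{two}
4u''\le u+3(\delta-1).
\end{equation}

\paragraph{The marking procedure.}
We maintain a partition of the nodes into regions, starting with the pieces and with no marked leaf. Contracting the regions gives a tree, in which a region $A$ has degree $d(A)$. Regions are merged by a variant of the tree contraction of Miller and Reif \cite{MR}.
\begin{itemize}
\item Rake: a region $A$ of degree $d\ge2$ is merged with at least one and at most $d/2$ adjacent regions of degree one, forming a region $C$. We then perform two rounds on $(C,\tr(A))$.
\item Compress: two adjacent regions $A$ and $B$ of degree two are merged into a region $C$. We then perform two rounds on each of $(C,\tr(A))$, $(C,\tr(B))$ and $(C,\tr(C))$.
\end{itemize}
The trunk of a region of degree at least three is always a single node. This is true for pieces, and a merge can only create such a region by a rake in which $\tr(C)=\tr(A)$. So all trunks are paths and the rounds are well defined.

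The merges are grouped into phases. In a \emph{rake phase}, each region of degree $d\ge2$ having $t\ge1$ neighbors of degree one absorbs $\min\{t,\lfloor d/2\rfloor\}$ of them. In a \emph{compress phase}, the regions of each maximal path of regions of degree two are merged in consecutive pairs, leaving out at most one of them. As long as there are at least three regions, we perform whichever phase decreases their number more. Every region keeps a boundary edge, so the procedure ends with two regions, both of degree one.

\begin{lemma}\label{phases}
The marking procedure takes polynomial time and marks $O(k\log k)$ leaves.
\end{lemma}
\begin{proof}
Suppose that there are $m\ge3$ regions, of which $n_1$ have degree one. As $\lfloor d/2\rfloor\ge d/3$ for $d\ge2$, a rake phase decreases $m$ by at least $n_1/3$. Fewer than $n_1$ regions have degree at least three. So there are at least $m-2n_1$ regions of degree two, and they form at most $2n_1$ maximal paths. A compress phase therefore decreases $m$ by at least $(m-4n_1)/2$. Comparing $n_1$ with $m/5$, we see that one of the two phases decreases $m$ by at least $m/15$.

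Initially $m\le8k+1$, so there are $O(\log k)$ phases. The regions created in a phase are disjoint, and each receives at most six rounds. By Lemma~\ref{marks}, a phase marks at most $24\cdot16k$ leaves. Each round only sorts and scans the requests, so the running time is polynomial.
\end{proof}

\begin{theorem}\label{fewleaves}
Rule Unmarked Leaf is safe. Consequently, in polynomial time, one can either reject the instance or contract edges so as to obtain a tree with $O(k\log k)$ leaves, without changing the minimum size of a multicut.
\end{theorem}

Fix a normal multicut $S$. At any stage of the procedure, let $U(A)$ be the set of unmarked free leaves of the region $A$ which are cut by $S$. We say that $A$ is \emph{good} if either $U(A)=\emptyset$, or
\[
S\text{ does not cut }\tr(A),\qquad U(A)\subseteq F(\tr(A)),\qquad\text{and}\qquad|U(A)|\le2d(A)-2.
\]
A good region remains good when further leaves are marked, and a good region of degree one has $U(A)=\emptyset$.

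\begin{claim}
Every piece is good.
\end{claim}
\begin{proof}
Let $A$ be a piece with $U(A)\ne\emptyset$. The last two conditions follow from Observations~\ref{shape} and~\ref{exchange}(b). If $\tr(A)$ has an edge, then $d(A)=2$. So $S$ has only one edge in $A$, and it is the edge of a free leaf.
\end{proof}

\begin{claim}
A rake of good regions produces a good region.
\end{claim}
\begin{proof}
The absorbed regions have degree one, so $U(C)=U(A)$. We may assume that this set is nonempty before the rounds. Then $S$ does not cut $\tr(A)$, and $U(A)\subseteq F(\tr(A))$. Let $\delta=d(C)$. Since $d(A)\le2\delta$, we can apply \eqref{two} with $u\le4\delta-2$. After the two rounds,
\[
4|U(C)|\le7\delta-5<4(2\delta-1),
\]
and so $|U(C)|\le2\delta-2$. If $\delta=1$, then $U(C)=\emptyset$. If $\delta\ge2$, then $d(A)\ge3$, so $\tr(C)=\tr(A)$ and $C$ is good.
\end{proof}

\begin{claim}
A compress of good regions produces a good region.
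\end{claim}
\begin{proof}
The region $C$ has degree two. Its trunk consists of $\tr(A)$, $\tr(B)$ and the edge joining them. Hence $U(C)\subseteq F(\tr(C))$, and $|U(C)|\le4$ before the rounds. If $S$ does not cut $\tr(C)$, we apply \eqref{two} to $(C,\tr(C))$ with $\delta=2$. This gives $4|U(C)|\le7$, so $C$ is good.

Suppose that $S$ cuts $\tr(C)$. If $U(A)\ne\emptyset$ before the rounds, then $S$ does not cut $\tr(A)$. So $S$ contains an edge between $\tr(A)$ and the boundary edge of $C$ incident with $B$. We can therefore apply \eqref{two} to $(C,\tr(A))$ with $\delta=1$ and $u\le2$, and $U(A)$ is empty after the rounds. The same holds for $B$, so $U(C)=\emptyset$.
\end{proof}

By these claims, the two final regions are good. They have degree one, so $S$ cuts no unmarked free leaf, and Rule Unmarked Leaf is safe. After the rule, every leaf of the tree is a marked leaf or a leaf of $K$. Lemma~\ref{phases} now gives Theorem~\ref{fewleaves}.\qed

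\medskip
Applying Theorem~\ref{leaves} with $\ell=O(k\log k)$, we obtain our main result.

\begin{theorem}\label{main}
\MIT{} has a kernel with $O(k\log^2k)$ nodes, $O(k^2\log^2k)$ requests and parameter $O(k\log^2k)$. The tree in the kernel is a star.
\end{theorem}

\section{A strict kernel}\label{keep}

The transformation of Theorem~\ref{leaves} may increase the parameter. We now replace it by rules which only contract edges, remove requests and shorten requests.

Start from an instance to which Rules (1) and (2) have been applied. Take as key nodes the nodes of degree different from two and the ends of the edges of $Z$, so that $\sigma=O(k\log k)$. Root the tree at a leaf $r$ of $K$, which is a key node. A node which is not a key node has exactly two incident edges, and both are edges of $K$ outside $Z$. The key nodes and their jumps are computed at this point and are not recomputed later.

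\paragraph{The reduction rules.}
We apply Rule (3) once, and then Rules (4) and (5) as long as possible. Rule (4) is taken from \cite{GN,BDTY}. Rule (5) plays the role of the Common Factor rule of \cite{BDTY}, with the degree of a piece in place of $k+1$.
\begin{itemize}
\item[(3)] Jump: contract every edge whose upper end is not a jump.
\item[(4)] Inclusion: remove a request which contains another request.
\item[(5)] Shortening: suppose that a node $y$ has requests $yy_1,\dots,yy_p$ to distinct nodes of a piece $A$, where $p>d=d(A)$. Number them by nondecreasing distance from $y$ to $a(y_i)$. Replace $yy_d,\dots,yy_p$ by a single request between $y$ and $a(y_d)$.
\end{itemize}

\begin{lemma}
Rules Jump, Inclusion and Shortening are safe, and their application takes polynomial time. They preserve the degrees of the pieces, Observation~\ref{shape}, and the fact that $Z$ is a multicut.
\end{lemma}
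\begin{proof}
Rule (3) is safe by Lemma~\ref{budget}, and it only contracts edges in the trunks of pieces. Rule (4) does not change the set of multicuts.

In Rule (5) we have $y\notin A$, since $Z$ is a multicut. So $Z$ cuts the new request. By Observation~\ref{shape}, the paths $[y,a(y_i)]$ are nested. The new request is thus contained in each removed request, and a multicut of the new instance is a multicut of the old one. Conversely, let $S$ be a normal multicut of the old instance. If $S$ did not cut $[y,a(y_d)]$, then $y_1,\dots,y_d$ would all be free leaves cut by $S$. This contradicts Observation~\ref{exchange}(b), whose proof only requires $Z$ to be a multicut.

Each application of Rule (4) or (5) takes polynomial time and decreases the number of requests.
\end{proof}

\begin{theorem}\label{strict}
A reduced instance has $O(k^2\log k)$ nodes and $O(k^2\log k)$ requests. Hence \MIT{} has a strict kernel of this size.
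\end{theorem}

Rule (3) merges each node which is not a jump with its only child. We can therefore identify the nodes of the reduced tree with the jumps. The theorem follows from the next two claims.

\begin{claim}\label{nodes}
The reduced tree has at most $(2k+1)\sigma$ nodes. The path between two consecutive jumps of a key node contains a request of the reduced instance.
\end{claim}
\begin{proof}
Consider the instance before Rule (3), and let $s=s_0\prec s_1\prec\dots\prec s_p$ be the jumps of $s$. Adding an edge to a path increases $\nu$ by at most one. So $s_i$ is the lowest node $v\succeq s$ with $\nu(s,v)\ge i$, and $p=\nu(s,r)\le|Z_0|\le2k$. This bounds the number of nodes.

For $i<p$, take $i+1$ edge-disjoint requests in $[s,s_{i+1}]$, and let $v$ be the lower end of the highest one. Then $\nu(s,v)\ge i$, so $v\succeq s_i$ and this request lies in $[s_i,s_{i+1}]$. The property of containing a request is preserved by Rules (3), (4) and (5).
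\end{proof}

\begin{claim}
The reduced instance has $O(k\sigma)$ requests.
\end{claim}
\begin{proof}
By Rule Shortening, a node has at most $d(A)$ requests to a piece $A$, and thus at most $16k$ requests in all. So at most $16k\sigma$ requests have a key node as an end. By Rule Inclusion, a node has at most one request to its ancestors. Such requests number at most $(2k+1)\sigma$.

Let $yy'$ be any other request. Its ends belong to $K$ and are different from their lowest common ancestor $v$. Thus $v$ has two children in $K$. As $r$ is a leaf of $K$, the node $v$ also has a parent in $K$. So $v$ has degree at least three in $K$, and its edges in $K$ belong to $Z$. It follows that the piece $A$ containing $y'$ lies in the subtree rooted at the child of $v$ on $[v,y']$.

Let $s$ be a key node of which $y$ is a jump. Then $v$ is the lowest common ancestor of $s$ and of any node of $A$, so the pair $(s,A)$ determines $v$. Moreover $y$ is the highest jump of $s$ on $[s,v]$. Indeed, $[y,v]$ would otherwise contain a request by Claim~\ref{nodes}, and Rule Inclusion would remove $yy'$. So $(s,A)$ also determines $y$, and accounts for at most $d(A)$ requests. Summing over all pairs $(s,A)$ gives at most $16k\sigma$ further requests.
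\end{proof}

\section{Lower bounds}\label{lower}

Dell and van Melkebeek \cite{DvM} proved that, for every $\varepsilon>0$, no polynomial time algorithm maps \VC{} instances with parameter $k$ to equivalent instances of any fixed problem with $O(k^{2-\varepsilon})$ bits, unless \collapse. This shows that our exponents cannot be improved.

\begin{prop}
Let $0<\varepsilon<1$. Unless \collapse, \MIT{} has no kernel with $O(k^{1-\varepsilon})$ nodes, and no kernel with $O(k^{2-\varepsilon})$ nodes and requests in total.
\end{prop}
\begin{proof}
\VC{} is a special case with the same parameter. An instance with $n$ nodes and $p$ requests can be written with $O(n^2)$ bits, and also with $O((n+p)\log n)$ bits.
\end{proof}

In \WMIT, the input also contains a positive integer weight for each edge, and an integer $W$. One asks for a multicut with at most $k$ edges and of weight at most $W$. As in \cite{Galby}, the parameter is $k$.

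\begin{theorem}\label{weighted}
Unless \collapse, \WMIT{} has no polynomial kernel, even if the weights are written in unary and the tree is a subdivided star with $k$ leaves.
\end{theorem}
\begin{proof}
Let $\Phi_1,\dots,\Phi_t$ be CNF formulas, each with $m$ clauses on the same $n$ variables. By the cross-composition theorem of Bodlaender, Jansen and Kratsch \cite{BJK}, it is enough to build in polynomial time an instance which is positive if and only if some $\Phi_i$ is satisfiable, and whose parameter is polynomial in $n+m$.

Let $H$ be the graph whose $N=2nm$ vertices are the pairs $(j,\lambda)$, where $1\le j\le m$ and $\lambda$ is a literal. Two distinct pairs are adjacent if they have the same first entry or if their literals are opposite. An independent set of $H$ has at most $m$ vertices. Call $(j,\lambda)$ \emph{$i$-admissible} if $\lambda$ occurs in the $j$-th clause of $\Phi_i$. Then $\Phi_i$ is satisfiable if and only if $H$ has an independent set of $m$ vertices which are all $i$-admissible.

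Let $B=2t+1$. The tree consists of $N+1$ paths starting at a common node $o$.
\begin{itemize}
\item For each vertex $h$ of $H$ there is a path $o,h_0,h_1,\dots,h_t$. The edge $oh_0$ has weight $B$. For $1\le i\le t$, the edge $h_{i-1}h_i$ has weight $B-2i$ if $h$ is $i$-admissible, and $B-2i+1$ otherwise.
\item There is a \emph{selector} path $o=q_{t+1},q_t,\dots,q_1$, in which the edge $q_{i+1}q_i$ has weight $2mi$.
\end{itemize}
The requests are $oq_1$, the pairs $h_0h'_0$ for all edges $hh'$ of $H$, and the pairs $q_{i+1}h_i$ for all vertices $h$ of $H$ and all $1\le i\le t$. Set $k=N+1$ and $W=NB$.

Suppose that $I$ is an independent set of $m$ vertices, all $i$-admissible. Cut $q_{i+1}q_i$, the edges $h_{i-1}h_i$ for $h\in I$, and the edges $oh_0$ for $h\notin I$. The request $oq_1$ is cut, and the requests $h_0h'_0$ are cut because $I$ is independent. A request $q_{j+1}h_j$ is cut on the selector if $j<i$, and on the path of $h$ if $j\ge i$. This multicut has $k$ edges and weight $2mi+NB-2im=W$.

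Conversely, let $S$ be a multicut of weight at most $W$. Let $q_{i+1}q_i$ be the edge of $S$ on the selector which is closest to $o$. The requests $q_{i+1}h_i$ force $S$ to cut $[o,h_i]$ for every $h$. The set $I$ of the vertices $h$ with $oh_0\notin S$ is independent. For $h\in I$, every edge of $S$ on $[o,h_i]$ has weight at least $B-2i$, with equality only if $h$ is $i$-admissible. The weight of $S$ is therefore at least $2mi+NB-2i|I|\ge W$. Equality forces $|I|=m$, with every vertex of $I$ being $i$-admissible. So $\Phi_i$ is satisfiable.
\end{proof}

\section{Conclusion}

Up to logarithmic factors, \MIT{} has kernels as small as those of \VC, both in number of nodes and in total size. Weights rule out polynomial kernels already on subdivided stars, unless \collapse.

The main remaining question is whether there is a kernel with $O(k)$ nodes. One logarithm in Theorem~\ref{main} comes from the phases of the marking procedure, and the other from the centroid decomposition. We were unable to remove either. For strict kernels, the total size in Theorem~\ref{strict} has the optimal exponent, but we do not know whether the number of nodes can be made near-linear as well.

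Finally, Theorem~\ref{weighted} uses weights which are not bounded by a polynomial in $k$. It does not decide whether the weighted problem has a polynomial kernel when the parameter is the total weight $W$.

\begin{thebibliography}{BDTY09}

\bibitem[AKM16]{AKM}
A.~Asinowski, B.~Keszegh, and T.~Miltzow.
Counting houses of Pareto optimal matchings in the house allocation problem.
\emph{Discrete Mathematics}, 339(12):2919--2932, 2016.

\bibitem[BDTY09]{BDTY}
N.~Bousquet, J.~Daligault, S.~Thomass\'e, and A.~Yeo.
A polynomial kernel for Multicut In Trees.
In \emph{STACS 2009}, pages 183--194. arXiv:0902.1047.

\bibitem[BJK14]{BJK}
H.~L. Bodlaender, B.~M.~P. Jansen, and S.~Kratsch.
Kernelization lower bounds by cross-composition.
\emph{SIAM Journal on Discrete Mathematics}, 28(1):277--305, 2014.

\bibitem[CFK$^+$12]{Chen}
J.~Chen, J.-H. Fan, I.~Kanj, Y.~Liu, and F.~Zhang.
Multicut in trees viewed through the eyes of vertex cover.
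\emph{Journal of Computer and System Sciences}, 78(5):1637--1650, 2012.

\bibitem[CFK$^+$15]{book}
M.~Cygan, F.~V. Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh.
\emph{Parameterized Algorithms}. Springer, 2015.

\bibitem[DvM14]{DvM}
H.~Dell and D.~van Melkebeek.
Satisfiability allows no nontrivial sparsification unless the polynomial-time hierarchy collapses.
\emph{Journal of the ACM}, 61(4):23, 2014.

\bibitem[GJ79]{GJ}
M.~R. Garey and D.~S. Johnson.
\emph{Computers and Intractability}. Freeman, 1979.

\bibitem[GMS$^+$22]{Galby}
E.~Galby, D.~Marx, P.~Schepper, R.~Sharma, and P.~Tale.
Parameterized complexity of weighted multicut in trees.
In \emph{WG 2022}. arXiv:2205.10105.

\bibitem[GN05]{GN}
J.~Guo and R.~Niedermeier.
Fixed-parameter tractability and data reduction for multicut in trees.
\emph{Networks}, 46(3):124--135, 2005.

\bibitem[GVY97]{GVY}
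N.~Garg, V.~V. Vazirani, and M.~Yannakakis.
Primal-dual approximation algorithms for integral flow and multicut in trees.
\emph{Algorithmica}, 18(1):3--20, 1997.

\bibitem[Jan15]{Jansen}
B.~M.~P. Jansen.
On structural parameterizations of Hitting Set: hitting paths in graphs using 2-SAT.
In \emph{WG 2015}. arXiv:1507.05890.

\bibitem[MR85]{MR}
G.~L. Miller and J.~H. Reif.
Parallel tree contraction and its application.
In \emph{FOCS 1985}, pages 478--489.

\bibitem[SX26]{SX}
Z.~Sheng and M.~Xiao.
A near-linear element-kernel for $d$-Hitting Set.
arXiv:2609.06512, 2026.

\end{thebibliography}

\end{document}
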